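\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\LEP}{LEP}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\clop}{Clop}
\DeclareMathOperator{\atom}{atom}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Local extensions and twisted sums]{Local extensions and twisted sums\\ beyond finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, under $\MA(\kappa)$, every operator into $\ell_\infty/c_0$ from a subspace of $\ell_\infty$ of density at most $\kappa$ lifts to $\ell_\infty$, with the optimal constant $3$. Under the same axiom, for a compact Hausdorff space $K$ of weight at most $\kappa$, all twisted sums of $c_0$ and $C(K)$ are trivial if and only if $K$ is separable. This removes the finite height hypothesis from a result of Correa and Tausk. We also extend their theorem on the local extension property ($\LEP$) to a class containing all compact scattered spaces of size $\aleph_1$, and we answer their question about infinite height by showing that the clopen algebra of $[0,\omega_2]$ fails $\LEP$.
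\end{abstract}

\maketitle

\section{Introduction}

This article has two aims. One is to determine, under Martin's Axiom, for which compact spaces $K$ of weight less than $\mathfrak c$ all twisted sums of $c_0$ and $C(K)$ are trivial. The other is to decide whether the local extension property ($\LEP$) survives in scattered spaces of infinite height. We prepare a description of the clopen algebra of a scattered space (Section~\ref{sec:schemes}) and two estimates for common extensions (Section~\ref{sec:ext}), and then we prove the theorems (Section~\ref{sec:main}). Compact spaces are assumed to be Hausdorff, Banach spaces are real, and $\kappa$ is an infinite cardinal.

A {\em twisted sum\/} of Banach spaces $Y$ and $X$ is a Banach space containing a copy of $Y$ with quotient isomorphic to $X$. It is {\em trivial\/} if that copy is complemented, and we write $\Ext(X,Y)=0$ when this is always the case. Cabello, Castillo, Kalton and Yost \cite{CCKY} asked whether $\Ext(C(K),c_0)\ne0$ for all nonmetrizable compact $K$. Avil\'es, Marciszewski and Plebanek \cite{AMP} showed that this is so under the continuum hypothesis. Under $\MA(\omega_1)$, counterexamples had been found by Marciszewski and Plebanek \cite{MP}, who introduced $\LEP$ (Definition~\ref{def:lep}) for that purpose: their examples are $2^{\omega_1}$ and the separable compact spaces of height $3$ and weight $\omega_1$. Correa and Tausk \cite[Theorem~4.1, Corollary~4.2]{CT} proved that the clopen algebra $\clop(K)$ has $\LEP(M-\frac12)$ if $K$ has finite height $M$. They deduced from $\MA(\kappa)$ that $\Ext(C(K),c_0)=0$ if such a space $K$ is separable and has weight at most $\kappa$, and they asked whether $\LEP$ holds for scattered spaces of infinite height. In a related direction, Avil\'es and Korpalski \cite{AK} obtained from $\MA(\kappa)$ extension operators of norm at most $3$ for countable discrete extensions of separable compact lines of weight $\kappa$.

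We show that, for twisted sums, no structural hypothesis other than separability is needed. Under $\MA(\kappa)$, for every compact space $K$ of weight at most $\kappa$ and every Banach space $X$ of density at most $\kappa$, we have (Corollaries~\ref{cor:banach} and \ref{cor:CK}):
\begin{align*}
\Ext(C(K),c_0)=0&\iff\text{$K$ is separable},\\
\Ext(X,c_0)=0&\iff\text{$X$ embeds isomorphically into $\ell_\infty$}.
\end{align*}
The necessity of the last condition was known for density $\omega_1$ \cite[Corollary~4.1]{AMP}. Sufficiency comes from a lifting theorem (Theorem~\ref{teo:lift}), which also shows that $\MA(\omega_1)$ implies $\Ext^2(c_0(\omega_1),c_0)=0$. This answers a question from \cite{CCG}, restated in \cite[Question~4.2]{LS}.

Our results on $\LEP$ hold in ZFC. If, for some finite $n$, the Cantor--Bendixson derivative $K^{(n)}$ of a compact scattered space $K$ has at most $\aleph_1$ points, then $\clop(K)$ has $\LEP$ (Theorem~\ref{teo:lep}). This contains the theorem of Correa and Tausk, with the same constant. On the other hand, $\clop([0,\omega_2])$ fails $\LEP$ (Theorem~\ref{teo:nolep}), so $\aleph_1$ cannot be replaced with $\aleph_2$ and their question has a negative answer. We do not know whether there is a counterexample of countable height.

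The lifting theorem follows the general plan of \cite{MP}: one forces with finite approximations of a sequence of functionals and uses separability to stabilize them. The new point is the proof of the countable chain condition. In $\LEP$, a cofinal family of finite objects has to be fixed in advance. We enlarge the finite objects only after an uncountable family of them is given, by adding finitely many approximate centers (Proposition~\ref{prop:key}). This can be done in every subspace of $\ell_\infty$.

\section{Schemes on scattered spaces}\label{sec:schemes}

In this section we adapt the admissible sequences of \cite[Section~4]{CT} to spaces of arbitrary height. The subalgebra generated by a set $S$ is denoted by $\langle S\rangle$.

\begin{defin}
A {\em scheme\/} on a compact space $K$ consists of a well-ordering $<$ of $K$ and a family $(V_x)_{x\in K}$ of clopen sets such that $x$ is the largest element of $V_x$. A set $G\subset K$ is {\em covering\/} if $K=\bigcup_{x\in G}V_x$. In this case we define $r_G:K\to G$ by:
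\[r_G(z)=\min\{x\in G:z\in V_x\}.\]
\end{defin}

Note that $r_G(z)\ge z$ and that $r_G$ is the identity on $G$. A nonempty clopen set $C$ is covered by finitely many $V_z$ with $z\in C$, so it has a largest element $x$. All points of $C\bigtriangleup V_x$ are smaller than $x$. Hence, by induction on $x$, the family $(V_x)_{x\in K}$ generates $\clop(K)$.

For $x<y$, set $W(x,y)=V_x\setminus V_y$ if $x\in V_y$, and $W(x,y)=V_x\cap V_y$ otherwise. This is a compact set whose points are smaller than $x$. Whenever a scheme is given, we fix finite sets $m(x,y)$ with:
\[m(x,y)\subset W(x,y)\subset\bigcup_{z\in m(x,y)}V_z.\]

\begin{defin}
A set $G\subset K$ is {\em admissible\/} if it is covering and $m(x,y)\subset G$ for all $x<y$ in $G$.
\end{defin}

\begin{lem}\label{lem:adm}
If $G$ is admissible, $y\in G$ and $z\in K$, then $z\in V_y$ if and only if $r_G(z)\in V_y$.
\end{lem}
\begin{proof}
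Let $x=r_G(z)$. If $y<x$, then $V_y$ contains neither $z$ nor $x$, and if $y=x$ it contains both. If $y>x$, then the minimality of $x$ and the inclusion $m(x,y)\subset G$ give $z\in V_x\setminus W(x,y)$. The conclusion now follows from the definition of $W(x,y)$.
\end{proof}

\begin{cor}\label{cor:atoms}
If $G$ is finite and admissible, then the atoms of the algebra $\mathcal B_G=\langle\{V_x:x\in G\}\rangle$ are the sets $A_G^x=r_G^{-1}(x)$, $x\in G$.
\end{cor}
\begin{proof}
These sets are nonempty, belong to $\mathcal B_G$ and partition $K$. By Lemma~\ref{lem:adm}, each generator of $\mathcal B_G$ is a union of some of them.
\end{proof}

\subsection{Spaces with a small derivative}\label{sub:small}
Let $K$ be compact and scattered, let $n<\omega$, and assume that $L=K^{(n)}$ has at most $\aleph_1$ points. Choose a well-ordering $<$ of $K$ in which points of smaller Cantor--Bendixson rank come first. For $x\in K$, choose a clopen neighborhood $U_x$ whose other points have smaller rank than $x$. This is a scheme on $K$, and the sets $U_x\cap L$, $x\in L$, define a scheme on $L$.

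Closing countable sets under $m$, we write $L$ as the union of a nondecreasing family $(L_\delta)_{\delta<\omega_1}$ of countable sets that are admissible for this scheme on $L$. Let $\pi_\delta=r_{L_\delta}:L\to L_\delta$. By Lemma~\ref{lem:adm}:
\begin{equation}\label{eq:comp}
\pi_\gamma\circ\pi_\delta=\pi_{\min\{\gamma,\delta\}}.
\end{equation}
For $x\in L$, the map $\delta\mapsto\pi_\delta(x)$ is nonincreasing and eventually equal to $x$. So $P(x)=\{\pi_\delta(x):\delta<\omega_1\}$ is a finite set containing $x$. For $x\in K\setminus L$, set $P(x)=\{x\}$. By \eqref{eq:comp}, we have $P(y)\subset P(x)$ whenever $y\in P(x)$.

We want finite admissible sets that are closed under $P$. Since $m$ moves points down and $P$ moves them up, we first change the scheme. Set:
\[V_x=\bigcap_{y\in P(x)}U_y,\quad x\in K.\]
For distinct $z,x\in L$, write $z\prec x$ if $\pi_\gamma(z)<\pi_\gamma(x)$ for the least $\gamma$ with $\pi_\gamma(z)\ne\pi_\gamma(x)$. Extend $\prec$ to a linear order on $K$ by letting it agree with $<$ on $K\setminus L$ and placing $K\setminus L$ before $L$.

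\begin{lem}
The order $\prec$ and the family $(V_x)_{x\in K}$ form a scheme on $K$.
\end{lem}
\begin{proof}
Each $V_x$ is a clopen neighborhood of $x$. If $x\in L$ and $z\in V_x\cap L$, then $\pi_\delta(z)\le\pi_\delta(x)$ for all $\delta$, so $z\preceq x$. If $x\notin L$, then $V_x=U_x$ misses $L$. Thus $x$ is always the $\prec$-largest point of $V_x$.

Suppose that $L$ contains a sequence $z_0\succ z_1\succ\cdots$. Observe that if $\pi_\gamma(z_k)$ does not depend on $k$ for each $\gamma<\delta$, then $\pi_\delta(z_k)$ is $<$-nonincreasing in $k$, and hence eventually constant. Taking $\delta=0$, we see that there exist $a\in L$, $\delta<\omega_1$ and a strictly $\prec$-decreasing sequence $(z_k)$ with $\pi_\delta(z_k)=a$ for all $k$. Choose these objects with $a$ as $<$-small as possible. We may assume that $z_k\ne a$ for all $k$.

Let $\delta_k>\delta$ be the least ordinal with $\pi_{\delta_k}(z_k)<a$. By \eqref{eq:comp}, we have $\pi_\gamma(z_k)=\pi_\gamma(a)$ for all $\gamma<\delta_k$. So $\delta_k<\delta_{k+1}$ would imply $z_k\prec z_{k+1}$. Therefore $(\delta_k)$ is nonincreasing, and eventually equal to some $\delta'$. By the observation above, $\pi_{\delta'}(z_k)$ is eventually equal to some $a'<a$. This contradicts the choice of $a$.
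\end{proof}

From now on, for subsets of $K$, admissibility and the symbols $m$, $r_G$, $\mathcal B_G$ and $A_G^x$ refer to this new scheme. The maps $\pi_\delta$ are not changed. Since $P(y)\subset L_\delta$ for $y\in L_\delta$, and $V_y\cap L=\emptyset$ for $y\notin L$, Lemma~\ref{lem:adm} for the scheme on $L$ yields:
\begin{equation}\label{eq:same}
z\in V_y\iff\pi_\delta(z)\in V_y,\qquad z\in L,\quad y\in L_\delta\cup(K\setminus L).
\end{equation}
Let $\mathbb G$ be the collection of finite admissible sets $G\subset K$ such that $P(x)\subset G$ for all $x\in G$.

\begin{prop}\label{prop:cofinal}
Every finite subalgebra of $\clop(K)$ is contained in $\mathcal B_G$, for some $G\in\mathbb G$.
\end{prop}
\begin{proof}
We first check that:
\begin{equation}\label{eq:KB}
z\prec x\quad\Longrightarrow\quad P(z)\subset P(x)\cup\{a\in K:a\prec x\}.
\end{equation}
This is clear if $z\notin L$. Otherwise $x\in L$, and we let $\gamma$ be least with $\pi_\gamma(z)\ne\pi_\gamma(x)$. For $\delta<\gamma$ we have $\pi_\delta(z)\in P(x)$. For $\delta\ge\gamma$, the points $\pi_\delta(z)$ and $z$ have the same image under $\pi_\xi$ for all $\xi\le\gamma$, so $\pi_\delta(z)\prec x$.

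As the sets $V_x$ generate $\clop(K)$, it suffices to show that a given finite subset of $K$ is contained in a member of $\mathbb G$. Enlarge it to a finite covering set $G_0$ closed under $P$, and define:
\[G_{j+1}=G_j\cup\bigcup\{P(z):z\in m(x,y),\ x,y\in G_j,\ x\prec y\}.\]
Each $G_j$ is finite and closed under $P$. Let $j\ge1$ and let $a\in G_{j+1}\setminus G_j$ arise from $x$, $y$ and $z$ as above. Since $a\notin P(x)$, \eqref{eq:KB} gives $a\prec x\prec y$. Moreover, at least one of $x$, $y$ is not in $G_{j-1}$. Hence the maxima of the sets $G_{j+1}\setminus G_j$ strictly decrease as long as these sets are nonempty. So $G_{j+1}=G_j$ for some $j$, and then $G_j\in\mathbb G$.
\end{proof}

\section{Extension of measures and functionals}\label{sec:ext}

We use the formulation of $\LEP$ given in \cite{CT}, which differs from the one in \cite{MP} only by the value of the constant. Measures on boolean algebras are signed and finitely additive, and they carry the total variation norm.

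\begin{defin}\label{def:lep}
Let $\mathcal B_1$ and $\mathcal B_2$ be finite subalgebras of a boolean algebra $\mathcal B$. Measures $\mu_1$ on $\mathcal B_1$ and $\mu_2$ on $\mathcal B_2$ are {\em compatible\/} if they coincide on $\mathcal B_1\cap\mathcal B_2$. We denote by $c(\mathcal B_1,\mathcal B_2)$ the infimum of the numbers $c\ge0$ for which each compatible pair has a common extension $\mu$ to $\langle\mathcal B_1\cup\mathcal B_2\rangle$ with $\|\mu\|\le c(\|\mu_1\|+\|\mu_2\|)$.

The algebra $\mathcal B$ has $\LEP(r)$ if it has a cofinal family $\Omega$ of finite subalgebras such that each uncountable subfamily of $\Omega$ has distinct members $\mathcal B_1$, $\mathcal B_2$ with $c(\mathcal B_1,\mathcal B_2)\le r$. It has $\LEP$ if it has $\LEP(r)$ for some $r$.
\end{defin}

It is convenient to view the point diagrams of \cite[Section~3]{CT} as graphs. The {\em graph\/} of the pair $\mathcal B_1$, $\mathcal B_2$ has as vertex set the disjoint union of the sets of atoms $\atom(\mathcal B_1)$ and $\atom(\mathcal B_2)$. An edge joins $a\in\atom(\mathcal B_1)$ to $b\in\atom(\mathcal B_2)$ when $a\wedge b\ne0$. The next lemma is a variant of the estimate in \cite{CT} for diagrams of type $k$.

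\begin{lem}\label{lem:graph}
If all connected components of the graph of $\mathcal B_1$, $\mathcal B_2$ have diameter at most $d$, then $c(\mathcal B_1,\mathcal B_2)\le d/2$.
\end{lem}
\begin{proof}
The edges correspond to the atoms of $\langle\mathcal B_1\cup\mathcal B_2\rangle$, so a measure $\mu$ on this algebra is a function on the edges, with the $\ell_1$ norm. Let $\partial$ be the linear map sending the unit vector of the edge $(a,b)$ to $e_a-e_b$, where $e_u$ is the unit vector of the vertex $u$. Given compatible $\mu_1$ and $\mu_2$, let $w$ be equal to $\mu_1$ on $\atom(\mathcal B_1)$ and to $-\mu_2$ on $\atom(\mathcal B_2)$. Then $\mu$ is a common extension exactly when $\partial\mu=w$.

In each component, the atoms of $\mathcal B_1$ and the atoms of $\mathcal B_2$ have the same supremum, so $w$ has sum zero there. Matching positive and negative masses, we write $w=\sum_jt_j(e_{u_j}-e_{v_j})$, where $t_j\ge0$, $\sum_jt_j=\frac12\|w\|_1$, and $u_j$, $v_j$ lie in the same component. An alternating sum of edges along a shortest path gives $\nu_j$ with $\partial\nu_j=e_{u_j}-e_{v_j}$ and $\|\nu_j\|\le d$. Take $\mu=\sum_jt_j\nu_j$.
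\end{proof}

We now come to our substitute for $\LEP$, which holds in all subspaces of $\ell_\infty$ with the same constant. Its proof uses no additional axioms.

\begin{prop}\label{prop:key}
Let $X$ be a subspace of $\ell_\infty$, let $(F_\alpha)_{\alpha<\omega_1}$ be finite subsets of $X$, and let $\varepsilon>0$. There exist an uncountable $I\subset\omega_1$ and a finite $C\subset X$ with the following property. If $\alpha<\beta$ are in $I$ and $\psi:X\to\R$ is a linear map, possibly unbounded, whose restrictions to $\spn(F_\alpha\cup C)$ and to $\spn(F_\beta\cup C)$ have norm at most $1$, then there is $x^*\in X^*$ such that:
\[\|x^*\|\le3\quad\text{and}\quad|x^*(x)-\psi(x)|\le\varepsilon,\quad x\in F_\alpha\cup F_\beta.\]
\end{prop}
\begin{proof}
Set $\eta=\varepsilon/14$. We start with $I=\omega_1$ and shrink it finitely many times, keeping it uncountable. We may assume that there are $k\ge1$ and $b>0$ such that $F_\alpha=\{x^\alpha_1,\ldots,x^\alpha_k\}$ and $\|x^\alpha_j\|\le b$, for all $\alpha\in I$ and all $j$. Define $U_\alpha:\ell_1^k\to X$ by $U_\alpha u=\sum_ju_jx^\alpha_j$, so that $\|U_\alpha\|\le b$. Fix a finite $(\eta/b)$-net $N$ in the unit ball of $\ell_1^k$.

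{\em Step 1.} For each $\alpha$ there is $l\ge1$ such that:
\[\|U_\alpha u-U_\alpha v\|\le\max_{i<l}|(U_\alpha u)(i)-(U_\alpha v)(i)|+\eta,\quad u,v\in N.\]
Shrink $I$ so that $l$ does not depend on $\alpha$ and $|(U_\alpha v)(i)-(U_\beta v)(i)|\le\eta$ for all $\alpha,\beta\in I$, $v\in N$ and $i<l$. Then:
\begin{equation}\label{eq:step1}
\|U_\alpha u-U_\alpha v\|\le\|U_\alpha u-U_\beta v\|+2\eta,\quad\alpha,\beta\in I,\ u,v\in N.
\end{equation}

{\em Step 2.} We treat the elements $v\in N$ one at a time. Let $\rho_v\le b$ be the infimum of the radii of the closed balls of $X$ that contain $U_\gamma v$ for uncountably many $\gamma$ in the current set $I$. Choose $c_v\in X$ and shrink $I$ so that:
\begin{equation}\label{eq:step2}
\|U_\gamma v-c_v\|\le\rho_v+\eta,\quad\gamma\in I.
\end{equation}
By the definition of $\rho_v$, for each $z\in X$ only countably many $\beta\in I$ satisfy $\|z-U_\beta v\|<\rho_v-\eta$. This property and \eqref{eq:step2} persist when $I$ is shrunk again. Once all $v\in N$ are treated, set $C=\{c_v:v\in N\}$.

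Now choose recursively an increasing $\omega_1$-sequence in $I$, avoiding at each stage the countably many exceptional indices associated to the points $z=U_\alpha u$ with $u\in N$ and $\alpha$ already chosen. Replacing $I$ with the range of this sequence, we get:
\begin{equation}\label{eq:step3}
\rho_v-\eta\le\|U_\alpha u-U_\beta v\|,\quad\alpha<\beta\text{ in }I,\ u,v\in N.
\end{equation}

{\em Step 3.} Let $\alpha$, $\beta$ and $\psi$ be as in the statement. For $u,v\in N$, write:
\[U_\alpha u-U_\beta v=(U_\alpha u-U_\alpha v)+(U_\alpha v-c_v)+(c_v-U_\beta v).\]
Each of the three terms lies in $\spn(F_\alpha\cup C)$ or in $\spn(F_\beta\cup C)$. By \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, each has norm at most $\|U_\alpha u-U_\beta v\|+2\eta$. Therefore:
\[|\psi(U_\alpha u-U_\beta v)|\le3\|U_\alpha u-U_\beta v\|+6\eta.\]
Replacing arbitrary $u$, $v$ in the unit ball with nearest points of $N$ changes each of $\psi(U_\alpha u-U_\beta v)$ and $\|U_\alpha u-U_\beta v\|$ by at most $2\eta$. So the same inequality holds on the unit ball, with $14\eta=\varepsilon$ in place of $6\eta$. By homogeneity and a change of sign:
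\begin{equation}\label{eq:support}
\psi(U_\alpha u+U_\beta v)\le3\|U_\alpha u+U_\beta v\|+\varepsilon(\|u\|_1+\|v\|_1),\quad u,v\in\R^k.
\end{equation}
The right-hand side of \eqref{eq:support} is the support function of the compact convex set:
\[\big\{\big((x^*(x^\alpha_j))_j,(x^*(x^\beta_j))_j\big):\|x^*\|\le3\big\}+[-\varepsilon,\varepsilon]^{2k}\subset\R^{2k}.\]
By the separation theorem, $\big((\psi(x^\alpha_j))_j,(\psi(x^\beta_j))_j\big)$ belongs to this set.
\end{proof}

\section{Main results}\label{sec:main}

We state the three theorems and their consequences first. Let $Q:\ell_\infty\to\ell_\infty/c_0$ denote the quotient map.

\begin{teo}\label{teo:lift}
Assume $\MA(\kappa)$ and let $X$ be a closed subspace of $\ell_\infty$ of density at most $\kappa$. For every bounded operator $T:X\to\ell_\infty/c_0$ there is an operator $\widehat T:X\to\ell_\infty$ with $Q\widehat T=T$ and $\|\widehat T\|\le3\|T\|$.
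\end{teo}

\begin{teo}\label{teo:lep}
Let $K$ be a compact scattered space and let $n<\omega$.
\begin{itemize}
\item[(a)] If $K^{(n)}$ is countable, then $\clop(K)$ has $\LEP(n+\frac12)$.
\item[(b)] If $|K^{(n)}|\le\aleph_1$, then $\clop(K)$ has $\LEP(n+2)$.
\end{itemize}
\end{teo}

For $K$ of finite height $M$, item (a) with $n=M-1$ is \cite[Theorem~4.1]{CT}. Item (b) with $n=0$ gives $\LEP(2)$ for every compact scattered space of size $\aleph_1$, whatever its height.

\begin{teo}\label{teo:nolep}
The algebra $\clop([0,\omega_2])$ does not have $\LEP$. More generally, $\clop(K)$ does not have $\LEP$ if the compact space $K$ is the union of the subspace $[0,\omega_2]$ and a countable set of isolated points.
\end{teo}

Under $\MA(\omega_2)$ there is a strictly increasing $\omega_2$-chain modulo finite sets in $\wp(\omega)$. The Stone space of the algebra generated by this chain and the finite sets is a separable space of weight $\omega_2$ as in Theorem~\ref{teo:nolep}. So Corollary~\ref{cor:CK} below cannot be obtained by verifying $\LEP$, even for scattered spaces.

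To turn Theorem~\ref{teo:lift} into a characterization we need the following known fact. It is the linear form of a result of van Douwen and Przymusi\'nski \cite{vDP} on remainders of $\omega$, and we include a proof for completeness.

\begin{lem}\label{lem:embed}
Under $\MA(\kappa)$, every Banach space $X$ of density at most $\kappa$ embeds isometrically into $\ell_\infty/c_0$.
\end{lem}
\begin{proof}
Let $D$ be a dense $\Q$-linear subspace of $X$ with $|D|\le\kappa$. Consider triples $(n,F,h)$, where $n<\omega$, $F\subset D$ is finite and $h:n\times F\to\Q$. Say that $(n',F',h')$ extends $(n,F,h)$ if $n'\ge n$, $F'\supset F$, $h'\supset h$ and, whenever $n\le i<n'$, some $x^*\in B_{X^*}$ satisfies $|h'(i,x)-x^*(x)|<2^{-i}$ for all $x\in F$. Two triples with the same $n$ whose functions agree on their common domain are compatible. By the $\Delta$-system lemma, this partial order is ccc.

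For $x\in D$ and $k<\omega$, the triples with $x\in F$ and $h(i,x)>\|x\|-2^{-i}$ for some $i\in[k,n)$ form a dense set: add $x$ to $F$, and then increase $n$ using a norming functional for $x$. A filter meeting these sets yields a map $h:\omega\times D\to\Q$. For each finite $F\subset D$ there are $x_i^*\in B_{X^*}$ with $h(i,x)-x_i^*(x)\to0$ for all $x\in F$. Hence $x\mapsto Q(h(\cdot,x))$ is a $\Q$-linear contraction on $D$. It is isometric by the choice of the dense sets, and it extends to $X$.
\end{proof}

\begin{cor}\label{cor:banach}
Assume $\MA(\kappa)$. A Banach space $X$ of density at most $\kappa$ satisfies $\Ext(X,c_0)=0$ if and only if it is isomorphic to a subspace of $\ell_\infty$.
\end{cor}
\begin{proof}
The passage between liftings and twisted sums is standard (see \cite[Theorem~3.1]{AMP}). Let $X\subset\ell_\infty$ and let $q:E\to X$ be a surjective operator with kernel $c_0$. Extend the inclusion $c_0\to\ell_\infty$ to an operator $J:E\to\ell_\infty$. Then $QJ=Tq$ for some operator $T:X\to\ell_\infty/c_0$. If $\widehat T$ is given by Theorem~\ref{teo:lift}, then $J-\widehat Tq$ is a projection of $E$ onto $c_0$.

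Conversely, by Lemma~\ref{lem:embed} we may regard $X$ as a subspace of $\ell_\infty/c_0$. If $\Ext(X,c_0)=0$, then $c_0$ has a complement in $Q^{-1}[X]\subset\ell_\infty$, and this complement is isomorphic to $X$.
\end{proof}

\begin{cor}\label{cor:CK}
Assume $\MA(\kappa)$. A compact space $K$ of weight at most $\kappa$ satisfies $\Ext(C(K),c_0)=0$ if and only if it is separable.
\end{cor}
\begin{proof}
We apply Corollary~\ref{cor:banach}. If $K$ is separable, then $C(K)$ embeds into $\ell_\infty$. Conversely, if $C(K)$ embeds into $\ell_\infty$, then it contains no copy of $c_0(\omega_1)$, since countably many functionals cannot separate the points of that space. So $K$ is ccc. Under $\MA(\kappa)$, a compact ccc space of weight at most $\kappa$ is separable \cite{HJ}.
\end{proof}

\begin{cor}
Assume $\MA(\kappa)$. If $Y$ is a closed subspace of a Banach space $Z$ and $Z/Y$ has density at most $\kappa$, then every bounded operator $T:Y\to\ell_\infty/c_0$ extends to $Z$. In particular, $\Ext^2(X,c_0)=\Ext(X,\ell_\infty/c_0)=0$ for every Banach space $X$ of density at most $\kappa$.
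\end{cor}
\begin{proof}
Since $\kappa<\mathfrak c$, the dual ball $[-1,1]^\kappa$ of $\ell_1(\kappa)$ is weak*-separable, so $\ell_1(\kappa)$ embeds isometrically into $\ell_\infty$. Lifting a quotient map $\ell_1(\kappa)\to Z/Y$, we get an operator $U:\ell_1(\kappa)\to Z$ such that $(y,u)\mapsto y+Uu$ maps $Y\oplus\ell_1(\kappa)$ onto $Z$. By Theorem~\ref{teo:lift} and the injectivity of $\ell_\infty$, there is $R:\ell_1(\kappa)\to\ell_\infty$ with $QR=TU$ on $U^{-1}[Y]$. The operator $(y,u)\mapsto Ty+QRu$ vanishes when $y+Uu=0$, so it induces the desired extension.
\end{proof}

We turn to the proofs of the theorems.

\begin{proof}[Proof of Theorem~\ref{teo:lift}]
Assume that $\|T\|=1$. Using a Hamel basis, choose a linear map $\varphi:X\to\ell_\infty$ with $Q\varphi=T$, and denote its coordinates by $\varphi_i$. Then $\limsup_i|\varphi_i(x)|\le\|x\|$ for all $x\in X$. If $E\subset X$ is finite-dimensional, the sequence $(\varphi_i|_E)_i$ is bounded and its cluster points lie in $B_{E^*}$, so:
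\begin{equation}\label{eq:limsup}
\limsup_i\|\varphi_i|_E\|\le1.
\end{equation}
Let $S\subset X^*$ be the countable set of functionals $x\mapsto\sum_{i<l}q_ix(i)$, where $l<\omega$, $q_i\in\Q$ and $\sum_i|q_i|\le3$. By the bipolar theorem, $S$ is weak*-dense in $3B_{X^*}$.

Let $\mathbb P$ be the set of triples $p=(s,F,\varepsilon)$, where $s=(s_i)_{i<n}$ is a finite sequence in $S$, $F\subset X$ is finite, $\varepsilon>0$ is rational, and:
\begin{itemize}
\item[($*$)] for each $i\ge n$ there is $x^*\in S$ with $|x^*(x)-\varphi_i(x)|<\varepsilon$ for all $x\in F$.
\end{itemize}
Say that $\big((s'_i)_{i<n'},F',\varepsilon'\big)$ extends $p$ if $s'\supset s$, $F'\supset F$, $\varepsilon'\le\varepsilon$ and:
\[|s'_i(x)-\varphi_i(x)|<\varepsilon,\quad n\le i<n',\ x\in F.\]
This is a nonempty partial order. By ($*$), each condition has extensions with the same $F$ and $\varepsilon$ and with an arbitrarily long sequence. We call them {\em lengthenings}.

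{\em The order $\mathbb P$ is ccc.} Let $p_\alpha=(s^\alpha,F_\alpha,\varepsilon_\alpha)$, $\alpha<\omega_1$, be conditions. We may assume that all $\varepsilon_\alpha$ are equal to some $\varepsilon$ and that all elements of the sets $F_\alpha$ have norm at most some $b$. Take $I$ and $C$ from Proposition~\ref{prop:key}, applied with $\varepsilon/3$, and choose $\lambda>1$ with $(\lambda-1)b\le\varepsilon/3$. By \eqref{eq:limsup}, each $p_\alpha$ has a lengthening $p'_\alpha$, with a sequence of some length $n_\alpha$, such that $\varphi_i$ has norm at most $\lambda$ on $\spn(F_\alpha\cup C)$ for all $i\ge n_\alpha$. Since $S$ is countable, there are $\alpha<\beta$ in $I$ for which $p'_\alpha$ and $p'_\beta$ have the same sequence $s$, of length $n$.

For $i\ge n$, Proposition~\ref{prop:key} applies to $\psi=\varphi_i/\lambda$. It gives $x^*\in3B_{X^*}$ such that:
\[|x^*(x)-\varphi_i(x)|\le\frac\varepsilon3+(\lambda-1)|\psi(x)|\le\frac{2\varepsilon}3,\quad x\in F_\alpha\cup F_\beta.\]
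By the density of $S$, the triple $(s,F_\alpha\cup F_\beta,\varepsilon)$ satisfies ($*$). It extends $p'_\alpha$ and $p'_\beta$, and hence also $p_\alpha$ and $p_\beta$.

{\em Dense sets.} For $x\in X$ and $k\ge1$, let $\mathcal D_{x,k}$ be the set of conditions with $x\in F$, $\varepsilon\le1/k$ and $n\ge k$. Given a condition $(s,F,\varepsilon)$, use \eqref{eq:limsup} to find a lengthening $(s',F,\varepsilon)$, of length $n'\ge k$, such that $\varphi_i$ has norm at most $3$ on $\spn(F\cup\{x\})$ for all $i\ge n'$. By the Hahn--Banach theorem and the density of $S$, the triple $(s',F\cup\{x\},\min\{\varepsilon,1/k\})$ satisfies ($*$). Thus $\mathcal D_{x,k}$ is dense.

{\em The lifting.} Let $D\subset X$ be dense with $|D|\le\kappa$. By $\MA(\kappa)$, some filter meets all $\mathcal D_{x,k}$ with $x\in D$ and $k\ge1$. The union of the sequences of its conditions is a sequence $(s_i)_{i<\omega}$ in $S$. If a condition of length $n$ belongs to the filter and to $\mathcal D_{x,k}$, then $|s_i(x)-\varphi_i(x)|<1/k$ for all $i\ge n$, because the filter contains arbitrarily long extensions of it. So $\widehat Tx=(s_i(x))_{i<\omega}$ defines an operator of norm at most $3$ with $Q\widehat T=T$ on $D$, and hence on $X$.
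\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lep}]
We use the notation of Subsection~\ref{sub:small}. By Proposition~\ref{prop:cofinal}, the family $\Omega=\{\mathcal B_G:G\in\mathbb G\}$ is cofinal.

Let $G,H\in\mathbb G$ and $R=G\cap H$. By Corollary~\ref{cor:atoms}, the vertices of the graph of $\mathcal B_G$, $\mathcal B_H$ are the atoms $A_G^x$, $x\in G$, and $A_H^x$, $x\in H$. We call $x$ the {\em label\/} of the vertex. Note that $A_G^x$ is adjacent to $A_H^{r_H(x)}$, since both contain $x$, and likewise with $G$ and $H$ interchanged. In particular, $A_G^x$ and $A_H^x$ are adjacent for $x\in R$. We need two more facts.
\begin{itemize}
\item[(i)] Every vertex is within distance $n$ of a vertex with label in $R\cup L$. Indeed, if $x\in G\setminus R$, then $r_H(x)\ne x$ and $x\in V_{r_H(x)}\subset U_{r_H(x)}$, so $r_H(x)$ has larger rank than $x$. The case $x\in H\setminus R$ is symmetric, and points of rank at least $n$ are in $L$.
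\item[(ii)] Vertices with distinct labels $x\prec y$ in $R$ lie in different components. Indeed, $V_x\in\mathcal B_G\cap\mathcal B_H$ contains $x$ but not $y$, and adjacent atoms are either both contained in $V_x$ or both disjoint from it.
\end{itemize}

Given an uncountable subfamily of $\Omega$, choose one set $G\in\mathbb G$ for each of its members, and let $\mathcal G$ be the collection of the chosen sets.

If $L$ is countable, there are distinct $G,H\in\mathcal G$ with $G\cap L=H\cap L$. By (i), every vertex is within distance $n$ of one with label in $R$. By (ii), the components have diameter at most $2n+1$. Item (a) follows from Lemma~\ref{lem:graph}.

For (b), we may assume that $\mathcal G$ is a $\Delta$-system with root $R$. Pick $G\in\mathcal G$, then $\delta<\omega_1$ with $G\cap L\subset L_\delta$, and then $H\in\mathcal G\setminus\{G\}$ with $H\cap L_\delta\subset R$. If $y\in H\cap L$, then $\pi_\delta(y)\in H\cap L_\delta\subset R$, and \eqref{eq:same} gives:
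\[r_G(y)=r_G(\pi_\delta(y))=\pi_\delta(y)\in R.\]
So $A_H^y$ is adjacent to a vertex $A_G^w$ with $w\in R$. If $x\in G\cap L$, then $r_H(x)\in H\cap L$, so $A_G^x$ is within distance $2$ of such a vertex. By (i), every vertex is within distance $n+2$ of some $A_G^w$ with $w\in R$. By (ii), a component contains only one of these, so its diameter is at most $2n+4$. Apply Lemma~\ref{lem:graph} again.
\end{proof}

The proof of Theorem~\ref{teo:nolep} uses sums of characteristic functions indexed by interlacing tuples of ordinals, a device that we borrow from nonlinear embedding theory (see Kalton \cite{Kalton}). Given $n\ge1$ and tuples $\bar\alpha=(\alpha_0,\ldots,\alpha_n)$ and $\bar\beta=(\beta_1,\ldots,\beta_n)$ in $\omega_2$, we write $\bar\alpha\sim\bar\beta$ if:
\[\alpha_0<\beta_1<\alpha_1<\cdots<\beta_n<\alpha_n.\]

\begin{lem}\label{lem:fodor}
Suppose that a countable set $M(\bar\beta)\subset\omega_2$ is given for each increasing $n$-tuple $\bar\beta$ in $\omega_2$. Then there are $\bar\alpha$ and tuples $\bar\beta^k$, $k<\omega$, such that $\bar\alpha\sim\bar\beta^k$ for all $k$ and the sets $M(\bar\beta^k)\cap[\alpha_0,\omega_2)$ are pairwise disjoint.
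\end{lem}
\begin{proof}
Let $S$ be the stationary set of ordinals below $\omega_2$ of cofinality $\omega_1$, and put $\beta_0=0$. By downward recursion on $j=n,\ldots,0$, we assign to each increasing tuple $t=(\beta_1,\ldots,\beta_j)$ in $S$ a tuple $g(t)=(\gamma_0,\ldots,\gamma_j)$ with:
\[\beta_0\le\gamma_0<\beta_1\le\gamma_1<\cdots<\beta_j\le\gamma_j<\omega_2.\]
For $j=n$, choose $g(t)$ so that $M(t)\subset\bigcup_{i=0}^n[\beta_i,\gamma_i]$. This is possible because $M(t)$ is countable. For $j<n$ and $\beta\in S$ above $\beta_j$, the first $j+1$ entries of $g(t^\frown\beta)$ are smaller than $\beta$. By $j+1$ applications of Fodor's lemma, they are constant for $\beta$ in a stationary set $S_t\subset S\cap(\beta_j,\omega_2)$. Let $g(t)$ be this constant value.

Denote the last entry of $g(t)$ by $\gamma(t)$. If $\beta_j\in S_{(\beta_1,\ldots,\beta_{j-1})}$ for $j=1,\ldots,n$, then:
\begin{equation}\label{eq:cover}
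M(\bar\beta)\subset[0,\gamma(\emptyset)]\cup\bigcup_{j=1}^n[\beta_j,\gamma(\beta_1,\ldots,\beta_j)].
\end{equation}
Pick $\alpha_0>\gamma(\emptyset)$ and proceed by recursion on $j=1,\ldots,n$. At stage $j$, choose $\beta_j^k\in S_{(\beta_1^k,\ldots,\beta_{j-1}^k)}$, successively for $k<\omega$, so that $\beta_j^0>\alpha_{j-1}$ and $\beta_j^{k+1}>\gamma(\beta_1^k,\ldots,\beta_j^k)$. Then pick $\alpha_j<\omega_2$ above all $\beta_j^k$. The intervals $[\beta_j^k,\gamma(\beta_1^k,\ldots,\beta_j^k)]$ are pairwise disjoint, and the conclusion follows from \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:nolep}]
Let $D=K\setminus[0,\omega_2]$. The space $K$ is scattered, hence zero-dimensional, so for $\alpha<\omega_2$ we can choose a clopen set $C_\alpha$ with $C_\alpha\setminus D=[0,\alpha]$. For $\alpha<\beta$, the set $C_\alpha\setminus C_\beta$ is a compact, and thus finite, subset of $D$.

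Suppose that $\Omega$ witnesses $\LEP(r)$, and fix an integer $n>2r$. For each increasing $(n+1)$-tuple $\bar\alpha$, choose $\mathcal B_{\bar\alpha}\in\Omega$ containing $C_{\alpha_0},\ldots,C_{\alpha_n}$, and set $f_{\bar\alpha}=\sum_{i=0}^n\chi_{C_{\alpha_i}}$. Let $J_{\bar\alpha}$ be the set of $\xi\in[\alpha_0,\omega_2)$ such that some member of $\mathcal B_{\bar\alpha}$ contains exactly one of $\xi$, $\xi+1$. A clopen subset of $[0,\omega_2]$ is a finite union of clopen intervals, so $J_{\bar\alpha}$ is finite. Also, $\alpha_0\in J_{\bar\alpha}$.

Fix $\bar\beta$. We claim that a family of tuples $\bar\alpha\sim\bar\beta$ with pairwise disjoint sets $J_{\bar\alpha}$ must be countable. Suppose that there is an uncountable one. For each member $\bar\alpha$, the inclusions:
\[C_{\alpha_0}\subset C_{\beta_1}\subset C_{\alpha_1}\subset\cdots\subset C_{\beta_n}\subset C_{\alpha_n}\]
hold outside some finite set $E_{\bar\alpha}\subset D$. Outside $E_{\bar\alpha}$, the function $f_{\bar\alpha}-\sum_{i=1}^n\chi_{C_{\beta_i}}$ therefore takes only the values $0$ and $1$. Pass to an uncountable subfamily on which $E_{\bar\alpha}$ and the restriction of $f_{\bar\alpha}$ to $E_{\bar\alpha}$ are constant. Then any two of its members satisfy $\|f_{\bar\alpha}-f_{\bar\alpha'}\|_\infty\le1$.

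Take distinct members $\bar\alpha$ and $\bar\alpha'$, with $\alpha'_0\le\alpha_0$. As $J_{\bar\alpha}\cap J_{\bar\alpha'}=\emptyset$, no set in $\mathcal B_{\bar\alpha}\cap\mathcal B_{\bar\alpha'}$ separates $\xi$ from $\xi+1$ for any $\xi\ge\alpha_0$. So no such set separates $\alpha_0$ from $\alpha_n$. In particular, $\mathcal B_{\bar\alpha}\ne\mathcal B_{\bar\alpha'}$, and the difference of point masses $\mu_1=\delta_{\alpha_0}-\delta_{\alpha_n}$ on $\mathcal B_{\bar\alpha}$ is compatible with $\mu_2=0$ on $\mathcal B_{\bar\alpha'}$. Any common extension $\mu$ satisfies:
\[\|\mu\|\ge\int(f_{\bar\alpha}-f_{\bar\alpha'})\,d\mu=f_{\bar\alpha}(\alpha_0)-f_{\bar\alpha}(\alpha_n)=n.\]
Hence $c(\mathcal B_{\bar\alpha},\mathcal B_{\bar\alpha'})\ge n/2>r$ for all pairs in an uncountable subfamily of $\Omega$. This contradiction proves the claim.

For each $\bar\beta$, take a maximal family as in the claim and let $M(\bar\beta)$ be the union of its sets $J_{\bar\alpha}$. Then $M(\bar\beta)$ is countable and meets $J_{\bar\alpha}$ whenever $\bar\alpha\sim\bar\beta$. For the tuple $\bar\alpha$ given by Lemma~\ref{lem:fodor}, the finite set $J_{\bar\alpha}\subset[\alpha_0,\omega_2)$ meets infinitely many pairwise disjoint sets, which is impossible.
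\end{proof}

\begin{rem}
The constant $3$ in Theorem~\ref{teo:lift} is optimal, already for density $\omega_1$. Split $\omega_1$ into uncountable sets $I_0$ and $I_1$. By a theorem of Luzin (see \cite{Hrusak}), there is an almost disjoint family $(A_\alpha)_{\alpha<\omega_1}$ of infinite subsets of $\omega$ such that no set almost contains all $A_\alpha$, $\alpha\in I_0$, and is almost disjoint from all $A_\alpha$, $\alpha\in I_1$. Take another almost disjoint family $(B_\alpha)_{\alpha<\omega_1}$ of infinite sets, where $B_\alpha$ consists of even numbers for $\alpha\in I_0$ and of odd numbers for $\alpha\in I_1$. Let $X\subset\ell_\infty$ be the closed span of $c_0$, the constant $1$ and the functions $\chi_{B_\alpha}$. There is a norm one operator $T:X\to\ell_\infty/c_0$ that vanishes on $c_0$ and satisfies $T1=Q1$ and $T\chi_{B_\alpha}=Q\chi_{A_\alpha}$.

Let $(s_i)_{i<\omega}$ be the coordinates of a lifting $\widehat T$ of $T$ and let $\varepsilon>0$. For $j=0,1$, the set:
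\[N_j=\{i<\omega:s_i(\chi_{B_\alpha})>1-\varepsilon\text{ for some }\alpha\in I_j\}\]
almost contains all $A_\alpha$ with $\alpha\in I_j$. So $N_0\cap N_1$ is infinite, and it contains some $i$ with $s_i(1)<1+\varepsilon$. If $\alpha\in I_0$ and $\beta\in I_1$ witness that $i\in N_0\cap N_1$, then $x=2\chi_{B_\alpha}+2\chi_{B_\beta}-1$ has norm one and $s_i(x)>3-5\varepsilon$. Thus $\|\widehat T\|\ge3$.
\end{rem}

\end{document}
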